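\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[The minimal speed in a tissue-degradation model]{An elementary determination of the minimal wave speed in a model of tissue degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a reaction-diffusion equation coupled to an ordinary differential equation, which together model the destruction of tissue by bacteria. Hilhorst, King and R\"oger proved that the speeds of monotone travelling waves form a closed half-line. They also proved that for large degradation rates its endpoint is nonlinearly selected and equals the minimal speed of a Stefan-like limit problem. We give a short, self-contained proof, based on one differential identity and two connectedness arguments on an interval. It gives the minimal speed for all parameter values, and so also shows that selection is linear in the remaining range.
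\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main result of Hilhorst, King and R\"oger \cite{HKR} on the speed at which a bacterial infection advances into host tissue. The model is due to King et al.\ \cite{Ki} and reads
\begin{align}
 \partial_t u &= \Delta u-u+w-\gamma k u(1-w),\label{rd-u}\\
 \partial_t w &= k u(1-w).\label{rd-w}
\end{align}
Here $u$ is an enzyme concentration, $1-w$ is the proportion of tissue that is still healthy, and $\gamma,k>0$. As the degradation rate $k$ tends to infinity, solutions approach those of a Stefan-like free boundary problem \cite{HKR0}.

For scalar monostable equations, travelling waves exist precisely for the speeds $c\geq c_{\min}$, and $c_{\min}$ is at least the value $c_{\lin}$ predicted by linearising at the unstable state; see \cite{KPP}, \cite{HR}, \cite{AW}. One speaks of \emph{linear} selection if the two values agree and of \emph{nonlinear} selection otherwise. Existence theorems for monotone systems can be found in \cite{Vo} and, when some components do not diffuse, in the later papers \cite{FZ}, \cite{Li}. They do not evaluate a nonlinearly selected speed. The usual sufficient condition for linear selection \cite{WLL} is of no help here either, because the term $\gamma kuw$ makes the reaction in \eqref{rd-u} exceed its linearisation. For a different system with one immobile component, both regimes were recently determined in \cite{GIM} by reduction to a scalar equation.

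The main result of \cite{HKR} (Theorem 2.4 and Corollary 4.13 there) says that \eqref{rd-u}, \eqref{rd-w} has a monotone travelling wave exactly for $c\geq c_{\min}$, with some $c_{\min}(\gamma,k)\in(0,\infty)$, and that
\begin{equation}\label{eq:constants}
 c_{\min}=c_\infty:=\frac1{\sqrt{\gamma(1+\gamma)}}
 \qquad\text{if}\qquad k\geq k_0:=\frac{1+2\gamma}{\gamma^2}.
\end{equation}
The number $c_\infty$ is the minimal speed of the limit problem, and it exceeds $c_{\lin}$ for $k>k_0$. In \cite{HKR} existence is obtained by regularising the system, applying the existence and minimax theorem of \cite{Vo}, and removing the regularisation. The value \eqref{eq:constants} then comes from a separate construction of a wave with speed $c_\infty$, exponential asymptotics at both equilibria, and a sliding comparison of waves. We know of no other proof of the full result.

We prove directly that a monotone wave with speed $c>0$ exists if and only if
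\begin{equation}\label{eq:P}
 \frac1{c^2}\leq\max_{s\geq\gamma}P(s),\qquad P(s):=s+s^2-ks^2(s-\gamma).
\end{equation}
Since $c_\infty^{-2}=P(\gamma)$ and $c_{\lin}^{-2}=\max_{s>0}P(s)$, the type of selection is decided by the sign of $P'(\gamma)=\gamma^2(k_0-k)$. This gives the result of \cite{HKR} in full. It also gives linear selection for $k<k_0$, which is presumed but not proved in \cite[Section 6.1]{HKR}. The proof uses only the basic theory of the initial-value problem for ordinary differential equations. It needs no regularisation, invariant manifolds, asymptotic expansions or comparison of waves.

The starting point is an observation of \cite{Ki}, used in \cite[Lemma 4.6]{HKR}: at the single speed $c_\infty$, one linear combination of $u',u,w$ satisfies a closed equation. We embed this combination in a family $E_\lambda$ that is defined at every speed. When \eqref{eq:P} holds, one member of the family keeps its sign, and this makes a shooting argument work. When \eqref{eq:P} fails, varying $\lambda$ leads to a contradiction.

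The surrounding techniques are classical. Linear barriers in the phase plane appear in \cite{KPP}, \cite{HR}, and shooting for waves in a three-dimensional phase space in \cite{Du}. Translating approximate fronts and passing to a limit is done, for example, in \cite{BN}. Our non-existence proof is a pointwise relative of the Laplace-transform arguments of \cite{DK}.

Section \ref{sec-exist} contains the proof of the criterion \eqref{eq:P}. The explicit waves of the limit problem are recalled in section \ref{sec-limit}, and the three speeds are compared in section \ref{sec-speed}. Section \ref{sec-concl} comments on the mechanism behind the threshold $k_0$.

\section{Existence and non-existence of monotone travelling waves}
\label{sec-exist}

The profile of a solution of \eqref{rd-u}, \eqref{rd-w} that depends only on $x-ct$, $x\in\R$, satisfies
\begin{align}
 0&=u''+cu'-u+w-\gamma ku(1-w),\label{tw-u}\\
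 0&=cw'+ku(1-w).\label{tw-w}
\end{align}
For $c>0$ this is an autonomous polynomial system for $(u,u',w)$. Its solutions are smooth, are determined by their initial data, and depend continuously on them. We begin with four simple facts. The argument for the second is taken from \cite[Lemma 2.2]{HKR}.

\begin{lemma}\label{lem-basic}
Let $c>0$ and let $u,w$ solve \eqref{tw-u}, \eqref{tw-w} on an interval $I$.
\begin{enumerate}
\item If $w<1$ at one point, then $w<1$ on $I$.
\item If $u>0$ and $w<1$ on $I$, then $w'<0$, and $u'$ has no nonnegative local maximum in the interior of $I$.
\item If $u,w\geq0$ on $I$ and $w\not\equiv0$, then $u$ and $u'$ have no common zero in $I$.
\item If $I$ is a half-line on which $u,w$ are monotone and $u,u',w$ are bounded, then $(u,w)$ tends to $(0,0)$ or to $(1,1)$ at the infinite end of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) holds because $1-w$ solves the linear equation $y'=(k/c)uy$.

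In (2), the sign of $w'$ follows from \eqref{tw-w}. Differentiating \eqref{tw-u} gives
\[
 u'''+cu''=\big(1+\gamma k(1-w)\big)u'-(1+\gamma ku)w'.
\]
At a nonnegative interior local maximum of $u'$, the left side would be nonpositive and the right side positive.

In (3), a common zero would have $u''\geq0$ by Taylor's formula, and $u''=-w\leq0$ by \eqref{tw-u}. Then $(u,u',w)$ would vanish at that point, and hence everywhere.

In (4), the limit set of the bounded orbit is nonempty and invariant, and $u,w$ are constant on it. So the limit of $(u,w)$ is a constant solution, which means that $u(1-w)=0$ and $u=w$.
\end{proof}

We use the same notion of wave as \cite{HKR}.

\begin{definition}
A monotone travelling wave with speed $c\in\R$ is a smooth solution of \eqref{tw-u}, \eqref{tw-w} on $\R$ such that
\[
 0<u,w<1,\qquad u',w'<0,\qquad (u,w)(-\infty)=(1,1),\qquad (u,w)(+\infty)=(0,0).
\]
\end{definition}

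Equation \eqref{tw-w} forces the speed of such a wave to be positive, so we assume $c>0$ from now on.

\begin{theorem}[The set of wave speeds]\label{the-main}
Let $\gamma,k>0$ and let $P$ be as in \eqref{eq:P}. A monotone travelling wave with speed $c$ exists if and only if
\[
 c\geq c_{\min}:=\Big(\max_{s\geq\gamma}P(s)\Big)^{-1/2}.
\]
\end{theorem}

Note that $0<c_{\min}<\infty$, since $P(\gamma)>0$ and $P(s)\to-\infty$ as $s\to\infty$. The proof occupies the rest of this section and rests on the following identity.

\begin{lemma}\label{lem-id}
For $\lambda>0$ put
\begin{align}
 E_\lambda&:=u'+(c-\lambda)u+\frac w\lambda,\label{eq:E}\\
 g(\lambda,w)&:=1+c\lambda-\lambda^2+k\Big(\gamma-\frac1{c\lambda}\Big)(1-w).\label{eq:g}
\end{align}
Every solution of \eqref{tw-u}, \eqref{tw-w} satisfies
\begin{equation}\label{eq:id}
 E_\lambda'+\lambda E_\lambda=u\,g(\lambda,w).
\end{equation}
Moreover, $c\geq c_{\min}$ if and only if there is a $\lambda>0$ with
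\begin{equation}\label{eq:crit}
 g(\lambda,0)\geq0\quad\text{and}\quad g(\lambda,1)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 E_\lambda'+\lambda E_\lambda=(u''+cu'+w)+\lambda(c-\lambda)u+\frac{w'}\lambda,
\]
and substituting \eqref{tw-u}, \eqref{tw-w} gives \eqref{eq:id}. With $s=1/(c\lambda)$,
\begin{equation}\label{eq:gP}
 s^2g(\lambda,0)=P(s)-c^{-2},\qquad s^2g(\lambda,1)=s+s^2-c^{-2}.
\end{equation}
Thus \eqref{eq:crit} says that $c^{-2}\leq\min\{P(s),s+s^2\}$. This minimum equals $P(s)$ for $s\geq\gamma$, and it is at most $\gamma+\gamma^2=P(\gamma)$ for $0<s\leq\gamma$. Its largest value over $s>0$ is therefore $c_{\min}^{-2}$.
\end{proof}

For $c\geq c_{\min}$ we first construct solutions on a half-line.

\begin{lemma}\label{lem-shoot}
Let $\lambda>0$ satisfy \eqref{eq:crit} and let $0<\theta<1$. Then \eqref{tw-u}, \eqref{tw-w} has a solution on $[0,\infty)$ with $w(0)=\theta$ and
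\begin{equation}\label{eq:box}
 0<u,w<1,\qquad -c-\frac1\lambda\leq u'\leq0.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in(0,\theta]$ take the initial data $(u,u',w)(0)=(a,0,\theta)$. Let $[0,T)$, with $T=T(a)$, be the largest interval on which the solution exists and $u,w>0$. There $w$ decreases, by Lemma \ref{lem-basic}(1),(2). Hence \eqref{tw-u} is a linear equation for $u$ with bounded coefficients and forcing. If $T<\infty$, the solution therefore continues past $T$, and $u(T)w(T)=0$. Define
\[
 S_u:=\{a: T<\infty,\ u(T)=0\},\qquad S_w:=\{a: T<\infty,\ w(T)=0\}.
\]
Since $g$ is affine in $w$, \eqref{eq:crit} gives $g(\lambda,w)\geq0$ for $0\leq w\leq1$. By \eqref{eq:id}, $e^{\lambda x}E_\lambda$ is nondecreasing on $[0,T)$. Also $\theta\geq a$ gives $E_\lambda(0)\geq a\,g(\lambda,1)/\lambda\geq0$. Hence
\begin{equation}\label{eq:Epos}
 E_\lambda\geq0\quad\text{on }[0,T).
\end{equation}

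\emph{The two sets are disjoint and open in $(0,\theta]$.} If $a\in S_u$, then $u'(T)<0$ by Lemma \ref{lem-basic}(3) on $[0,T]$, and \eqref{eq:Epos} yields
\[
 w(T)\geq-\lambda u'(T)>0.
\]
So $a\notin S_w$, and there is an $x_1>0$ with
\begin{equation}\label{eq:open}
 u(x_1)<0,\qquad w>0\ \text{ on }[0,x_1].
\end{equation}
Property \eqref{eq:open} persists for nearby parameters and places them in $S_u$. If $a\in S_w$, then $u(T)>0$ by disjointness, so $w'(T)<0$. The same reasoning applies with $u$ and $w$ exchanged.

\emph{Neither set is empty.} The solution with data $(0,0,\theta)$ has $u''(0)=-\theta<0$, so it satisfies \eqref{eq:open} for small $x_1$. Hence $S_u$ contains all small $a>0$. Next we claim that
\begin{equation}\label{eq:turn}
 u'(x_1)>0\ \text{ for some }x_1\in(0,T)\quad\Longrightarrow\quad a\in S_w.
\end{equation}
Indeed, $u'$ then stays positive on $[x_1,T)$. Otherwise, as $u'(0)=0$, it would have a positive interior maximum, contrary to Lemma \ref{lem-basic}(2). So $u\geq u(x_1)$ and $cw'\leq-ku(x_1)(1-\theta)$ on $[x_1,T)$, which proves \eqref{eq:turn}. For $a=\theta$ we have $u''(0)=\gamma k\theta(1-\theta)>0$, and thus $\theta\in S_w$.

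As $(0,\theta]$ is connected, some $a$ belongs to neither set. For this $a$ we have $T=\infty$, and $u'\leq0$ by \eqref{eq:turn}. In particular $u\leq a<1$. The lower bound on $u'$ follows from \eqref{eq:Epos}.
\end{proof}

\begin{proposition}\label{prop-ex}
For every $c\geq c_{\min}$ there is a monotone travelling wave with speed $c$.
\end{proposition}

\begin{proof}
Choose $\lambda$ as in \eqref{eq:crit} and numbers $\theta_n\in(\frac12,1)$ with $\theta_n\to1$. Let $u_n,w_n$ be the solutions from Lemma \ref{lem-shoot}. By Lemma \ref{lem-basic}(4), $w_n$ decreases to $0$. Translate the solutions so that $w_n(0)=\frac12$. They are then defined on intervals $[-L_n,\infty)$, with $w_n(-L_n)=\theta_n$. From \eqref{tw-w} and $u_n<1$ we get
\[
 \tfrac12\leq(1-\theta_n)e^{kL_n/c},
\]
so $L_n\to\infty$. By \eqref{eq:box}, the equations and the Arzel\`a--Ascoli theorem, a subsequence of $(u_n,u_n',w_n)$ converges locally uniformly to a bounded solution $(u,u',w)$ on $\R$ with
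\[
 0\leq u,w\leq1,\qquad u'\leq0,\qquad w(0)=\tfrac12.
\]
We apply Lemma \ref{lem-basic} to this limit. Part (1) gives $w<1$. A zero of $u$ would be a minimum, so (3) gives $u>0$. A zero of $u'$ would be a maximum of $u'$, so (2) gives $u',w'<0$, and therefore $0<u,w<1$. Finally, (4) and $w(-\infty)>\frac12>w(+\infty)$ identify the limits at $\pm\infty$.
\end{proof}

The converse finishes the proof of Theorem \ref{the-main}.

\begin{proposition}\label{prop-nonex}
The speed of every monotone travelling wave satisfies $c\geq c_{\min}$.
\end{proposition}

\begin{proof}
We first derive a gradient bound, which also appears in \cite[Lemma 2.7]{HKR}. By \eqref{tw-u}, the positive function $\rho=-u'/u$ satisfies
\[
 \rho'\geq\rho^2-c\rho-(1+\gamma k).
\]
If $\rho$ ever exceeded the positive root $M$ of the right side, it would blow up at a finite $x$. Hence
\begin{equation}\label{eq:grad}
 0<-u'\leq Mu\quad\text{on }\R.
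\end{equation}
In particular, each $E_\lambda$ is bounded on $\R$ and tends to $0$ at $+\infty$.

Suppose that $c<c_{\min}$, and let $\nu$ be the positive zero of $g(\lambda,1)=1+c\lambda-\lambda^2$. Since \eqref{eq:crit} fails for every $\lambda$, we have $g(\lambda,0)<0$ for $0<\lambda\leq\nu$. The polynomial $\lambda g(\lambda,w)$ equals $-k/c$ at $(0,0)$, so it is negative on the compact segment $[0,\nu]\times\{0\}$. As $w(+\infty)=0$, there are $\delta>0$ and $x_0$ such that
\begin{equation}\label{eq:tail}
 w(x)\leq\tfrac12,\quad g(\lambda,w(x))\leq-\delta
 \qquad\text{for all }x\geq x_0,\ 0<\lambda\leq\nu.
\end{equation}
For $x\geq x_0$, \eqref{eq:grad} and \eqref{tw-w} give $-u'\leq-(2Mc/k)w'$. Integrating over $[x,\infty)$, we obtain $u\leq(2Mc/k)w$. Thus $u/w$ and $u'/w$ are bounded on $[x_0,\infty)$. It follows that
\[
 m(\lambda):=\inf_{x\geq x_0}\frac{E_\lambda}{w}
 =\frac1\lambda+\inf_{x\geq x_0}\Big(\frac{u'}w+(c-\lambda)\frac uw\Big)
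\]
is finite and continuous on $(0,\nu]$, and positive for small $\lambda$.

On the other hand $g(\nu,w)=(1-w)g(\nu,0)<0$ on all of $\R$. By \eqref{eq:id}, $e^{\nu x}E_\nu$ decreases strictly from its limit $0$ at $-\infty$. So $m(\nu)<0$, and there is a $\lambda\in(0,\nu)$ with $m(\lambda)=0$.

For this $\lambda$ we have $E_\lambda\geq0$ on $[x_0,\infty)$. There \eqref{eq:id}, \eqref{eq:tail} and \eqref{tw-w} give
\[
 E_\lambda'\leq-\delta u\leq\frac{\delta c}{k}\,w'.
\]
Integration over $[x,\infty)$ yields $E_\lambda\geq(\delta c/k)w$ for $x\geq x_0$. This contradicts $m(\lambda)=0$.
\end{proof}

\section{Waves of the Stefan-like limit problem}
\label{sec-limit}

For completeness we repeat the computation of \cite[Section 3]{HKR} that identifies $c_\infty$. Up to translation, a monotone wave of the limit problem with speed $c>0$ is a nonincreasing pair that connects $(1,1)$ to $(0,0)$ and satisfies
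\begin{gather*}
 w=1,\quad u''+cu'-u+1=0\quad\text{for }x<0,\\
 u=0,\quad \gamma cw'+w=0\quad\text{for }x>0,\\
 u(0-)=0,\qquad -u'(0-)=\gamma c\big(1-w(0+)\big).
\end{gather*}

\begin{proposition}
Such a pair exists if and only if $c\geq c_\infty$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the positive root of $\alpha^2+c\alpha=1$. The only bounded solution has $u=1-e^{\alpha x}$ for $x<0$ and $w=\big(1-\frac{\alpha}{\gamma c}\big)e^{-x/(\gamma c)}$ for $x>0$. It has the required limits. It is nonincreasing exactly when $\gamma c\geq\alpha$, that is, when $(\gamma c)^2+\gamma c^2\geq1$.
\end{proof}

\section{Linear and nonlinear selection of the minimal speed}
\label{sec-speed}

The linearisation of \eqref{tw-u}, \eqref{tw-w} at $(0,0)$ has a nonzero solution proportional to $e^{-\lambda x}$ exactly when
\[
 -\lambda^3+c\lambda^2+(1+\gamma k)\lambda-\frac kc=0.
\]
As in \cite[Lemma 4.2]{HKR}, we define $c_{\lin}$ as the least $c>0$ for which this equation has a root $\lambda>0$. Its left side is $\lambda g(\lambda,0)$, so \eqref{eq:gP} shows that
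\begin{equation}\label{eq:clin}
 c_{\lin}^{-2}=\max_{s>0}P(s).
\end{equation}

\begin{corollary}\label{cor-sel}
With $c_\infty$ and $k_0$ as in \eqref{eq:constants},
\begin{alignat*}{2}
 c_{\min}&=c_{\lin}<c_\infty&\qquad&\text{for }0<k<k_0,\\
 c_{\min}&=c_{\lin}=c_\infty&&\text{for }k=k_0,\\
 c_{\min}&=c_\infty>c_{\lin}&&\text{for }k>k_0.
\end{alignat*}
\end{corollary}

\begin{proof}
The derivative $P'(s)=1+2(1+\gamma k)s-3ks^2$ has exactly one positive zero,
\[
 s_k=\frac{1+\gamma k+\sqrt{(1+\gamma k)^2+3k}}{3k}.
\]
So $P$ increases strictly on $(0,s_k]$ and decreases strictly afterwards. By Theorem \ref{the-main} and \eqref{eq:clin},
\[
 c_{\min}^{-2}=P\big(\max\{\gamma,s_k\}\big),\qquad c_{\lin}^{-2}=P(s_k),\qquad c_\infty^{-2}=P(\gamma).
\]
Finally, $s_k-\gamma$ has the sign of $P'(\gamma)=1+2\gamma-k\gamma^2=\gamma^2(k_0-k)$.
\end{proof}

\section{Conclusions}
\label{sec-concl}

A speed is attained by a monotone wave exactly when one exponent $\lambda$ satisfies both inequalities in \eqref{eq:crit}. The inequality at $w=0$, taken alone, gives the linear speed. The inequality at $w=1$ comes from the fully degraded tissue behind the front and does not contain $k$. In the variable $s=1/(c\lambda)$, its effect is to restrict the maximisation of $P$ to $s\geq\gamma$. For $k\geq k_0$ the maximum lies at $s=\gamma$, where $P$ is independent of $k$. This explains why the minimal speed reaches that of the limit problem at a finite degradation rate.

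For $c=c_\infty$ and $s=\gamma$ the function $g(\lambda,\cdot)$ vanishes identically, and $E_\lambda=u'-\gamma c_\infty(u-w)$. By \eqref{eq:id} this bounded function is a multiple of $e^{-\lambda x}$, so it is zero. This is the reduction of order found in \cite{Ki}.

The comparison of decay rates and the convergence of profiles as $k\to\infty$, established in \cite[Theorem 4.12 and Proposition 5.1]{HKR}, are separate statements. They are neither used nor reproved here.

\end{document}
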